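\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Asymptotic independence of linear spectral statistics and extreme eigenvalues for arbitrary population covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be the sample covariance matrix of $n$ observations in dimension $p=O(n)$, each a linear image of a vector with i.i.d.\ entries. Its linear spectral statistics are known to be asymptotically independent of the eigenvalues produced by supercritical spikes. We remove the spike hypothesis. For every population covariance of bounded norm, smooth linear spectral statistics are asymptotically independent of the largest and the smallest eigenvalues, and of those bordering a spectral gap, down to the Tracy--Widom scale $n^{-2/3}$. This covers the subcritical and critical regimes, and no regularity of the edge is needed. A finite moment of some order larger than four suffices, and four moments suffice if the sample mean is subtracted or the third moment vanishes. In these two cases, when all moments are finite, the error is $O(n^{-1/3+\eps})$, and the exponent $1/3$ is optimal. The same conclusions hold for every convex function of $S$, or of a smooth function of $S$, that is Lipschitz in the operator norm. The proof uses convexity in place of local laws.
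\end{abstract}

\noindent{\bf AMS Classification Numbers:} 60B20, 60F05, 60E15, 62H15.

\section{Introduction}

Inference on a large covariance matrix relies mainly on two kinds of spectral statistics: sums over the whole spectrum, and extreme eigenvalues. Let $X=(x_{ij})$ be a $p\times n$ matrix of independent copies of a real random variable $x$, and let $T=T_n$ be a deterministic real $p\times p$ matrix. We assume throughout that, for a constant $K\geq1$,
\begin{equation}\label{hyp}
\E x=0,\qquad \E x^2=1,\qquad \E x^4\leq K,\qquad p\leq Kn,\qquad \|T\|\leq K .
\end{equation}
The columns of $TX$ have covariance $\Sigma=TT^\top$, and their sample covariance matrix is
\[
S=\frac1n\,TXQX^\top T^\top .
\]
Here $Q=I$ (the \emph{uncentered} case) or $Q=I-\frac1n\one\one^\top$ with $\one=(1,\dots,1)^\top$ (the \emph{centered} case, in which the sample mean is subtracted). Let $\lambda_1\geq\dots\geq\lambda_p$ be the eigenvalues of $S$. A linear spectral statistic $\Tr\varphi(S)$ has Gaussian fluctuations of order one \cite{BS,LP,NY,ZBY}. At a regular edge, $\lambda_1$ has Tracy--Widom fluctuations of order $n^{-2/3}$ \cite{Jo,LS,KY,DY,FJ}. A spike of $\Sigma$ of critical size deforms this limit, and a larger one creates an outlier with fluctuations of order $n^{-1/2}$ \cite{BBP,BV}.

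To combine tests of the two kinds one needs their joint law, about which less is known. Li, Han and Yao \cite{LHY} proved that outliers are asymptotically independent of $\Tr S$ when $\Sigma$ is block diagonal. Zhang, Zheng, Pan and Zhong \cite{ZZPZ} extended this to analytic $\varphi$ and general $\Sigma$ with supercritical spikes; see \cite{LBHS} for diverging spikes. These works use the separation of the outliers from the bulk. For Wigner matrices, Banerjee \cite{Ba} obtained the independence of linear statistics and the edge point process by a combinatorial method, and \cite{JKOP} treats the log-determinant at the edge. Independence is not automatic: for a Wigner matrix with nonzero mean, Baik, Lee and Wu \cite{BLW} found a limiting covariance between the outlier and linear statistics that is proportional to the third moment of the entries. To our knowledge, the problem has remained open for sample covariance matrices with general $\Sigma$ when the extreme eigenvalues are not outliers.

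We measure dependence through a scalar product of gradients. On Wiener space, bounds of this type for the distance to independence are due to Pimentel \cite{Pi} and Tudor \cite{Tu}. For Gaussian $X$ the mechanism can be read from the classical formula
\[
\Cov(U(X),V(X))=\int_0^1\E\big\langle\nabla U(X),\nabla V(tX+\sqrt{1-t^2}X')\big\rangle\,dt,
\]
where $X'$ is an independent copy of $X$. The gradient of $\Tr\varphi(S)$ has \emph{operator} norm $O(n^{-1/2})$, and that of $a\lambda_1$ has \emph{nuclear} norm $O(an^{-1/2})$. Their scalar product is therefore $O(a/n)$, whatever $\Sigma$ is. Our aim is to prove such a bound for general entries, which may be discrete, skewed or heavy tailed. We obtain the following.
\begin{itemize}
\item If $\E|x|^r<\infty$ for some $r>4$, smooth linear spectral statistics are asymptotically independent of $a_n(\lambda_1-b_n)$ for all deterministic $b_n$ and all $a_n=O(n^{2/3})$. This holds jointly for finitely many eigenvalues at both ends of the spectrum and at the ends of its gaps. In the centered case, or if $\E x^3=0$, hypothesis (\ref{hyp}) alone is enough.
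\item In these last two cases, if $x$ has all moments, the error is $O(n^{\eps}a_n/n)$. At the Tracy--Widom scale this is $O(n^{-1/3+\eps})$, which is optimal up to $n^\eps$.
\item The eigenvalues may be replaced by any statistics $\cN(\chi(S))$, with $\chi$ smooth and $\cN$ convex and $1$-Lipschitz in the operator norm. Examples are $\|S-\Sigma\|$, the largest entry of $S-\Sigma$, sparse eigenvalues and entries of spectral projections.
\end{itemize}
Two facts replace the Gaussian calculus. First, convexity bounds the sum over all entries of the second order errors made in resampling one entry, so no information on eigenvalue spacings is needed. Second, the law of $X$, tested against convex functions, is almost invariant under certain rotations. This controls the term produced by the third moment.

Section \ref{s2} proves a general covariance inequality. Section \ref{s3} gives the estimates on spectral statistics and states the main result, which is proved in Section \ref{s4}. Section \ref{s5} is devoted to applications. The standard inequalities that we quote are stated in the appendix, Section \ref{s6}.

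\section{A covariance inequality for almost convex functions}\label{s2}

We write $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_*$ for the operator, Hilbert--Schmidt and nuclear norms, and $\langle M,M'\rangle=\Tr M^\top M'$. Entries are indexed by $\alpha=(i,j)$, and $e_\alpha$ is the corresponding matrix unit. The matrix $X^{\alpha\leftarrow y}$ is $X$ with $x_\alpha$ replaced by $y$. The letter $\xi$ denotes a copy of $x$ independent of everything else, and $\E_\xi$, $\Cov_\xi$ integrate over $\xi$ only. A vector $b\in\R^p$ is called \emph{flat} if it is deterministic and $\max_i|b_i|\leq n^{-1/2}$.

Constants $C$ may depend on $K$, on the law of $x$ and on the fixed parameters and smooth functions under consideration. They never depend on $n$, $T$, or the functions $\cN$. We write $u\lesssim v$ if $u\leq C(\log n)^Cv$, and we take $n$ large.

\subsection{The method}

Let $X^t$ be obtained from $X$ by resampling each entry independently with probability $t$. It has the law of $X$. The next lemma is a form of a covariance identity of Chatterjee \cite{Ch}.

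\begin{lemma}\label{lcov}
For bounded measurable $U,V:\R^{p\times n}\to\R$,
\[
\Cov(U(X),V(X))=\int_0^1\sum_\alpha\E\Big[\Cov_\xi\big(U(X^{\alpha\leftarrow\xi}),V((X^t)^{\alpha\leftarrow\xi})\big)\Big]dt .
\]
\end{lemma}
\begin{proof}
Give each entry its own resampling probability $t_\alpha$. Then $\E[U(X)V(X^t)]$ is affine in $t_\alpha$, and its slope is minus the term of index $\alpha$ above. Integrate along the diagonal from $t=0$ to $t=1$.
\end{proof}

\begin{definition}
A function $\Phi:\R^{p\times n}\to\R$ is \emph{almost convex} if there are a matrix $G(X)$ and positive semidefinite matrices $\Gamma_1(X),\Gamma_2(X)$, measurable in $X$, such that for all matrices $X,H$
\begin{gather}
|\Phi(X+H)-\Phi(X)|\leq \frac{C\|H\|}{\sqrt n},\qquad \|G\|_*\leq \frac C{\sqrt n},\qquad \Tr\Gamma_1+\Tr\Gamma_2\leq C,\label{ac1}\\
\Phi(X+H)\geq\Phi(X)+\langle G(X),H\rangle-q_X(H),\label{ac2}
\end{gather}
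where
\begin{equation}\label{q}
q_X(H)=\frac1n\Big(\Tr(\Gamma_1HH^\top)+\Tr(\Gamma_2H^\top H)\Big).
\end{equation}
We call $G$ the \emph{slope} of $\Phi$.
\end{definition}

This class is stable, with the same constants, under translations and under $\Phi\mapsto\Phi(\,\cdot\,O)$ for orthogonal $O$. It is also stable under the maximum of two functions: use the matrices of a function that attains the maximum. Note that $q_X(H)\leq C\|H\|^2/n$.

Put $q_\alpha(X)=q_X(e_\alpha)=((\Gamma_1)_{ii}+(\Gamma_2)_{jj})/n$. For a matrix $m$ with nonnegative entries, let $\ell(m)$ be the largest of its row and column sums. Then
\begin{equation}\label{pos}
\sum_\alpha m_\alpha q_\alpha\leq\frac{C\ell(m)}n,\qquad \sum_\alpha m_\alpha|G_\alpha|\leq\frac{C\|m\|}{\sqrt n}.
\end{equation}
For the second bound, take entrywise absolute values in a singular value decomposition of $G$. The error of the linear approximation in one entry is
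\[
\rho_\alpha(X,\xi)=\Phi(X^{\alpha\leftarrow\xi})-\Phi(X)-(\xi-x_\alpha)G_\alpha(X).
\]
There are $pn$ such errors, but their total is bounded.

\begin{lemma}\label{lcurv}
If $\Phi$ is almost convex, then $\sum_\alpha\E|\rho_\alpha(X,\xi)|\leq C$.
\end{lemma}
\begin{proof}
Since $X^{\alpha\leftarrow\xi}$ has the law of $X$ and $\E\xi=0$, we have $\E\rho_\alpha=\E[x_\alpha G_\alpha]$. By (\ref{ac2}), $|\rho_\alpha|\leq\rho_\alpha+2(\xi-x_\alpha)^2q_\alpha$. Hence, by (\ref{ac1}), (\ref{pos}) and (\ref{norm}),
\[
\sum_\alpha\E|\rho_\alpha|\leq\E\langle G,X\rangle+2\E\sum_\alpha(1+x_\alpha^2)q_\alpha\leq C\,\E\Big[\frac{\|X\|}{\sqrt n}+1+\frac{\|X\|^2}n\Big]\leq C.\qedhere
\]
\end{proof}

\subsection{The inequality}

Fix $d\geq1$. Let $\mathcal C$ be the set of $C^3$ functions $\R^d\to\R$ whose partial derivatives of orders $0$ to $3$ are bounded by $1$. Put $m_n=1+\E\max_\alpha|x_\alpha|$.

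\begin{theorem}\label{t1}
Let $\mathbb L=(\Lambda_1,\dots,\Lambda_d)$ have almost convex components, with slopes $G_1,\dots,G_d$, and set
\[
\Theta=\max_l\sup_{b\text{ flat}}\E|\langle G_l(X),b\one^\top\rangle| .
\]
Let $U$ be measurable with $|U|\leq1$, and let $M$ be the matrix with entries $M_\alpha=\E_\xi[\xi U(X^{\alpha\leftarrow\xi})]$. Let $\omega\geq1$ and $\kappa\geq0$. Suppose that, on an event $\mathcal G\in\sigma(X)$ with $P(\mathcal G^c)\leq Cn^{-10}$,
\begin{equation}\label{hypU}
\max_\alpha\sup_{y,y'}|U(X^{\alpha\leftarrow y})-U(X^{\alpha\leftarrow y'})|\leq\frac\omega n,\qquad M=M_0+\frac1{\sqrt n}\sum_{l=1}^dk_l(X)\,b^{(l)}\one^\top,
\end{equation}
where $\E[\|M_0\|1_{\mathcal G}]\leq\omega/\sqrt n$, $|k_l|\leq\kappa$, and the vectors $b^{(l)}$ are flat. Then, for $h\in\mathcal C$ and $a\geq1$,
\[
\big|\Cov\big(U(X),h(a\mathbb L(X))\big)\big|\leq C\omega\Big(\frac an+\frac{a^2m_n}{n^2}\Big)+C\kappa\frac{a\,\Theta}{\sqrt n}.
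\]
\end{theorem}
\begin{proof}
We apply Lemma \ref{lcov} with $V=h(a\mathbb L)$ and bound the integrand for fixed $t$. The event $\mathcal G^c$ contributes at most $Cn^{-8}$. Put
\[
\gamma=a\sum_l\partial_lh(a\mathbb L(X^t))\,G_l(X^t),\qquad\text{so that}\qquad\|\gamma\|_*\leq Ca/\sqrt n .
\]
Fix $\alpha$, and write $y=X^t_\alpha$, $u(\xi)=U(X^{\alpha\leftarrow\xi})$ and $v(\xi)=V((X^t)^{\alpha\leftarrow\xi})$. Let $z_\alpha=(G_{l,\alpha}(X^t))_{l\leq d}$ and
\[
v_0(\xi)=h\big(a\mathbb L(X^t)+a(\xi-y)z_\alpha\big).
\]
Then $|v(\xi)-v_0(\xi)|\leq a\sum_l|\rho_{l,\alpha}(X^t,\xi)|$, where $\rho_{l,\alpha}$ is the error attached to $\Lambda_l$. Moreover $v_0'(y)=\gamma_\alpha$ and $|v_0''|\leq Ca^2|z_\alpha|^2$, so
\[
|v_0(\xi)-v_0(\xi')-\gamma_\alpha(\xi-\xi')|\leq Ca^2|z_\alpha|^2\,|\xi-\xi'|\,(|\xi|+|\xi'|+|y|).
\]
Let $\xi'$ be a further independent copy of $x$. The covariance $\Cov_\xi(u,v)$ is half the mean of $(u(\xi)-u(\xi'))(v(\xi)-v(\xi'))$, and $\Cov_\xi(u,\xi)=M_\alpha$. Therefore, on $\mathcal G$,
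\[
|\Cov_\xi(u,v)-\gamma_\alpha M_\alpha|\leq\frac{C\omega}n\Big(a\sum_l\E_\xi|\rho_{l,\alpha}(X^t,\xi)|+a^2|z_\alpha|^2(1+|y|)\Big).
\]
We sum over $\alpha$ and take expectations. By Lemma \ref{lcurv} and the bound $\sum_\alpha|z_\alpha|^2\leq C/n$, the right side gives at most $C\omega(a/n+a^2m_n/n^2)$. Finally, the duality between the nuclear and operator norms and (\ref{hypU}) yield
\[
\E\big[|\langle\gamma,M\rangle|1_{\mathcal G}\big]\leq\frac{Ca}{\sqrt n}\cdot\frac\omega{\sqrt n}+C\kappa\frac{a\,\Theta}{\sqrt n}.\qedhere
\]
\end{proof}

\section{Asymptotic independence for sample covariance matrices}\label{s3}

A \emph{statistic of maximum type} is a random variable $\Lambda=\cN(\chi(S))$, where $\chi\in C^\infty(\R)$ is fixed and $\cN$ is a convex function of a symmetric $p\times p$ matrix with
\[
|\cN(M)-\cN(M')|\leq\|M-M'\|.
\]
The function $\cN$ may depend on $n$ in any way. The basic example is Ky Fan's formula $(\lambda_1+\dots+\lambda_k)/k=\max_P\Tr(PS)/k$, where $P$ runs over the orthogonal projections of rank $k$.

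\subsection{Preliminary tools}

In this subsection $\varphi,\chi\in C_c^\infty(\R)$. We use Fourier integrals and Duhamel's formula, as Lytova and Pastur \cite{LP} do. Put
\[
\cA=\cA(X)=\frac1{\sqrt n}\begin{pmatrix}0&TXQ\\QX^\top T^\top&0\end{pmatrix}.
\]
The matrix $\chi(S)$ is the upper left block of $\chi(\cA^2)$, and $\Tr\varphi(S)-\frac12\Tr\varphi(\cA^2)$ is constant. Moreover
\begin{equation}\label{fourier}
\chi(\cA^2)=\int_\R e^{\mathrm is\cA}\,\nu_\chi(s)\,ds
\end{equation}
for a Schwartz function $\nu_\chi$, and likewise for $\varphi$.

\begin{lemma}\label{lduh}
Let $u,v\in\R^{p+n}$ be unit vectors and $Z(X)=u^\top e^{\mathrm is\cA(X)}v$. Then $\|\nabla Z\|_*\leq C|s|/\sqrt n$ and
\[
|Z(X+H)-Z(X)-\langle\nabla Z(X),H\rangle|\leq q_X(H),
\]
where $q_X$ has the form (\ref{q}) with $\Tr\Gamma_1+\Tr\Gamma_2\leq Cs^2$.
\end{lemma}
\begin{proof}
Let $\mathcal V=\cA(H)$ and, without loss of generality, $s\geq0$. Duhamel's formula gives
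\begin{equation}\label{lip}
\|e^{\mathrm is(\cA+\mathcal V)}-e^{\mathrm is\cA}\|\leq s\|\mathcal V\|,
\end{equation}
and the same inequality for $\|\cdot\|_{\HS}$. The bound on $\nabla Z$ follows by duality. If we apply Duhamel's formula once from each side, the remainder becomes
\[
-\iint_{\sigma,\tau\geq0,\ \sigma+\tau\leq s}u^\top e^{\mathrm i\sigma\cA}\,\mathcal V\,e^{\mathrm i(s-\sigma-\tau)(\cA+\mathcal V)}\,\mathcal V\,e^{\mathrm i\tau\cA}v\,d\sigma\,d\tau .
\]
Write $u_\sigma=e^{\mathrm i\sigma\cA}u$ and $v_\sigma=e^{\mathrm i\sigma\cA}v$. The integrand has modulus at most $\frac12(|\mathcal Vu_\sigma|^2+|\mathcal Vv_\tau|^2)$. So the remainder is bounded by $\Tr(\mathcal V^2\Gamma)$, where
\[
\Gamma=\frac s2\,\mathrm{Re}\int_0^s(u_\sigma u_\sigma^*+v_\sigma v_\sigma^*)\,d\sigma .
\]
This matrix is positive semidefinite, has trace $s^2$, and does not depend on $H$. It remains to note that $\mathcal V^2\leq n^{-1}\diag(THH^\top T^\top,\,K^2QH^\top HQ)$.
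\end{proof}

\begin{lemma}\label{lmax}
A statistic of maximum type with $\chi\in C_c^\infty(\R)$ is an almost convex function of $X$. In the centered case its slope satisfies $G\one=0$.
\end{lemma}
\begin{proof}
The Lipschitz bound follows from (\ref{fourier}) and (\ref{lip}). Let $P$ be a subgradient of $\cN$ at $\chi(S(X))$, chosen measurably. Then $\|P\|_*\leq1$. Put $f(Y)=\Tr(P\chi(S(Y)))$, with $P$ held fixed. By convexity,
\[
\Lambda(X+H)-\Lambda(X)\geq f(X+H)-f(X).
\]
Diagonalize $P$, insert (\ref{fourier}), and apply Lemma \ref{lduh} to each term. This gives (\ref{ac1}) and (\ref{ac2}) with $G=\nabla f(X)$. In the centered case $f(Y)=f(YQ)$, so $G=GQ$ and $G\one=0$.
\end{proof}

For a truncation level $B\geq1$ we write
\[
\wt x=x1_{\{|x|\leq B\}}-\E[x1_{\{|x|\leq B\}}],\qquad\wt X=(\wt x_\alpha),\qquad\eps_B=\|x-\wt x\|_{L^4}.
\]
Thus $|\wt x|\leq2B$, and $\eps_B\to0$ as $B\to\infty$.

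\begin{lemma}\label{lF}
Let $F(X)=\Tr\varphi(S)$. For all matrices $X,Y$,
\begin{gather}
\|\nabla F\|\leq \frac C{\sqrt n},\qquad\|\nabla F(X)-\nabla F(Y)\|_{\HS}\leq \frac Cn\|X-Y\|_{\HS},\label{F1}\\
|\partial_\alpha^2F|\leq \frac Cn,\qquad|\partial_\alpha^2F(X)-\partial_\alpha^2F(Y)|\leq \frac C{n^{3/2}}\|X-Y\|.\label{F2}
\end{gather}
Moreover, there are deterministic numbers $\beta_i$ with $|\beta_i|\leq C$ such that, with probability at least $1-Cn^{-10}$, for all $i,j$,
\begin{equation}\label{F3}
|\partial_{ij}F(\wt X)|\leq\frac{CB^2\log n}n,\qquad\Big|\partial_{ij}^2F(\wt X)-\frac{\beta_i}n\Big|\leq\frac{CB^2\log n}{n^{3/2}} .
\end{equation}
\end{lemma}
\begin{proof}
The deterministic matrix $E_\alpha=\sqrt n\,\cA(e_\alpha)$ has rank at most two and norm at most $K$. By (\ref{fourier}),
\begin{align*}
\langle\nabla F,H\rangle&=\frac12\int\mathrm is\Tr\big(\cA(H)e^{\mathrm is\cA}\big)\,\nu_\varphi(s)\,ds,\\
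n\,\partial_\alpha^2F&=-\frac12\int s^2\int_0^1\Tr\big(E_\alpha e^{\mathrm i\sigma s\cA}E_\alpha e^{\mathrm i(1-\sigma)s\cA}\big)\,d\sigma\,\nu_\varphi(s)\,ds .
\end{align*}
Together with (\ref{lip}), these formulas give (\ref{F1}) and (\ref{F2}).

Let $Z$ be as in Lemma \ref{lduh}, with deterministic $u,v$. Changing the entry $\alpha$ of $\wt X$ within $[-2B,2B]$ changes $Z$ by at most $4B|\partial_\alpha Z|+16B^2q_\alpha$. We have $\sum_\alpha|\partial_\alpha Z|^2\leq Cs^2/n$ and $\sum_\alpha q_\alpha^2\leq Cs^4/n$. Inequality (\ref{conc}), applied to $\pm\mathrm{Re}\,Z$ and $\pm\mathrm{Im}\,Z$, gives
\[
\|Z(\wt X)-\E Z(\wt X)\|_{L^k}\leq C\sqrt k\,B^2(1+s^2)/\sqrt n,\qquad k\geq1 .
\]
After diagonalizing $E_\alpha$, the formulas above express $\sqrt n\,\partial_\alpha F$ and $n\,\partial_\alpha^2F$ as integrals of such quantities $Z$ and of products of two of them. Since $|Z|\leq1$, Minkowski's inequality shows that both deviate from their means by at most $C\sqrt kB^2/\sqrt n$ in $L^k$. We take $k=12\log n$ and use Markov's inequality and a union bound.

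It remains to identify the means. The function $F$ and the law of $\wt X$ are invariant under permutations of the columns. Hence $\beta_i=n\E\partial^2_{ij}F(\wt X)$ does not depend on $j$, and $|\E\partial_{ij}F(\wt X)|=n^{-1}|\E(\nabla F(\wt X)\one)_i|\leq C/n$ by (\ref{F1}).
\end{proof}

\begin{lemma}\label{ltrunc}
If $1\leq B\leq\sqrt n$, then $\Var(F(X)-F(\wt X))\leq C\eps_B^2$.
\end{lemma}
\begin{proof}
Let $X^\alpha$ and $\wt X^\alpha$ be $X$ and $\wt X$ with the entry $\alpha$ set to zero. They are independent of $x_\alpha$. By Jensen's inequality and (\ref{norm}), $\E\|X^\alpha-\wt X^\alpha\|^2\leq Cn\eps_B^2$. For $k=1,2$ and $s\in[0,1]$ put
\[
J_k(s)=x_\alpha^k\,\partial_\alpha^2F(X^\alpha+sx_\alpha e_\alpha)-\wt x_\alpha^{\,k}\,\partial_\alpha^2F(\wt X^\alpha+s\wt x_\alpha e_\alpha).
\]
By (\ref{F2}),
\[
|J_k(s)|\leq Cn^{-1}|x_\alpha^k-\wt x_\alpha^{\,k}|+Cn^{-3/2}|\wt x_\alpha|^k\big(\|X^\alpha-\wt X^\alpha\|+|x_\alpha-\wt x_\alpha|\big).
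\]
Independence, H\"older's inequality and $B\leq\sqrt n$ give $\|J_k(s)\|_{L^2}\leq C\eps_B/n$.

Let $f_\alpha=\partial_\alpha F(X^\alpha)$ and $\wt f_\alpha=\partial_\alpha F(\wt X^\alpha)$. We have
\[
|f_\alpha-\partial_\alpha F(X)|\leq C|x_\alpha|/n,\qquad f_\alpha-\wt f_\alpha=\partial_\alpha F(X)-\partial_\alpha F(\wt X)-\int_0^1J_1(s)\,ds .
\]
So (\ref{F1}) implies $\sum_\alpha\E f_\alpha^2\leq C$ and $\sum_\alpha\E(f_\alpha-\wt f_\alpha)^2\leq C\eps_B^2$. By Taylor's formula, the difference between $F(X)-F(\wt X)$ and $F(X^\alpha)-F(\wt X^\alpha)$ is
\[
(x_\alpha-\wt x_\alpha)f_\alpha+\wt x_\alpha(f_\alpha-\wt f_\alpha)+\int_0^1(1-s)J_2(s)\,ds .
\]
Since $x_\alpha$ is independent of $(f_\alpha,\wt f_\alpha)$, the second moments of these differences sum to at most $C\eps_B^2$. The Efron--Stein inequality (\ref{es}) concludes the proof.
\end{proof}

\subsection{Main result}

Fix $\varphi_1,\dots,\varphi_d\in C^\infty(\R)$. Let $\mathbb F=(\Tr\varphi_1(S),\dots,\Tr\varphi_d(S))$, and let $\mathbb L=(\Lambda_1,\dots,\Lambda_d)$ be a vector of statistics of maximum type. We measure their dependence, when $\mathbb L$ is observed at scale $1/a$, by
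\[
\Delta_n(a)=\sup_{g,h\in\mathcal C}\big|\E[g(\mathbb F)h(a\mathbb L)]-\E g(\mathbb F)\,\E h(a\mathbb L)\big| .
\]
The class $\mathcal C$ is invariant under translations, so deterministic centerings do not affect $\Delta_n(a)$.

\begin{theorem}\label{t2}
Assume (\ref{hyp}).
\begin{enumerate}
\item Let $1\leq a_n=O(n^{2/3})$. Then $\Delta_n(a_n)\to0$ under any one of the following conditions:
\begin{enumerate}
\item[(a)] $S$ is centered;
\item[(b)] $\E x^3=0$;
\item[(c)] $\E|x|^r<\infty$ for some $r>4$;
\item[(d)] $a_n=O(n^{2/3-\eta})$ for some $\eta>0$.
\end{enumerate}
\item Suppose that $x$ has finite moments of all orders. For every $\eps>0$ and all $1\leq a\leq n$,
\[
\Delta_n(a)\leq C_\eps\,\frac a{n^{1-\eps}}\quad\text{under (a) or (b)},\qquad\qquad\Delta_n(a)\leq C_\eps\,\frac a{n^{3/4-\eps}}\quad\text{in general.}
\]
\end{enumerate}
\end{theorem}

A few remarks on the scope of the theorem follow.
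\begin{itemize}
\item The only condition on $\Sigma$ is the bound on its norm. Its spectral distribution need not converge, and it may have any number of spikes at any distance from the critical value.
\item Case (d) with $a_n=\sqrt n$ contains the asymptotic independence proved in \cite{LHY,ZZPZ}, under the same moment hypothesis.
\item The order $a/n$ cannot be improved; see Section \ref{sopt}. We do not claim that the second rate in point 2 is optimal.
\item One borderline case is not covered by point 1: uncentered $S$ at the scale $n^{-2/3}$, with skewed entries having no moment beyond the fourth.
\end{itemize}

\begin{corollary}\label{c1}
Under the hypotheses of point 1, suppose that $\mathbb F-c_n$ and $a_n(\mathbb L-b_n)$ converge in law to $Z$ and $Y$ respectively, for deterministic vectors $c_n,b_n$. Then the pair converges in law to $P_Z\otimes P_Y$.
\end{corollary}
\begin{proof}
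Constant multiples of sines and cosines of affine functions belong to $\mathcal C$. Hence the joint characteristic function converges to the product of the two limits.
\end{proof}

The coordinates of $\mathbb L$ may also be given different scales, none exceeding $a_n$, and may be combined by a fixed linear map. These operations are absorbed in $h$.

\section{Proof of the main result}\label{s4}

In the centered case, Lemma \ref{lmax} shows that the quantity $\Theta$ of Theorem \ref{t1} vanishes. In the uncentered case (\ref{ac1}) only gives $\Theta\leq C$, whereas the Tracy--Widom scale requires $\Theta=o(n^{-1/6})$. We prove this bound first, and then verify the other hypotheses of Theorem \ref{t1}.

\subsection{A key lemma}

\begin{lemma}\label{lkey}
Assume $\E|x|^r<\infty$ for some $r\geq4$, and put $\delta=n^{-\frac12+\frac1{2(r-1)}}$. Let $\Lambda$ be almost convex with slope $G$, and suppose that $\Lambda(XO)=\Lambda(X)$ for every orthogonal matrix $O$. Then, uniformly over flat vectors $b$,
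\[
\E|\langle G(X),b\one^\top\rangle|\lesssim\sqrt\delta .
\]
\end{lemma}

The proof rotates $\one$ into a vector of random signs, and then shows that a perturbation with random signs is dominated by a partial resampling of $X$. Infinitesimal rotations are a familiar device in Stein's method for invariant laws \cite{CM}; here the law is not invariant.

\begin{proof}
Put $D=n^{1/(2r-2)}$. Then
\[
D^{r-1}=\sqrt n,\qquad D^6\leq n,\qquad \delta=D/\sqrt n=D^{2-r}\in[n^{-1/2},n^{-1/3}].
\]
In this proof the tilde denotes truncation at the level $D^2$, so that $\|x-\wt x\|_{L^2}\leq C\delta$.

\medskip
\noindent{\bf Step 1.} We show that the errors $\rho_\alpha$ of any almost convex $\Phi$ satisfy
\begin{equation}\label{weighted}
\sum_\alpha\E\big[|\wt\xi|\,|\rho_\alpha(X,\xi)|\big]\lesssim D .
\end{equation}
In this step $G$ is the slope of $\Phi$. Let $w(y)=|y|1_{\{D<|y|\leq D^2\}}$, so that $|\wt\xi|\leq2D+w(\xi)$. By Lemma \ref{lcurv}, it suffices to treat the weight $w(\xi)$. Write $X'=X^{\alpha\leftarrow\xi}$. Applying (\ref{ac2}) at $X$ and at $X'$ gives
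\[
|\rho_\alpha|\leq|\xi-x_\alpha|\big(|G_\alpha(X)|+|G_\alpha(X')|\big)+(\xi-x_\alpha)^2\big(q_\alpha(X)+q_\alpha(X')\big).
\]
The pair $(X,X')$ is exchangeable, hence
\begin{align*}
\E[w(\xi)|\rho_\alpha|]&\leq\E\Big[\big(w(\xi)+w(x_\alpha)\big)\big(|\xi-x_\alpha||G_\alpha(X)|+(\xi-x_\alpha)^2q_\alpha(X)\big)\Big]\\
&\leq C\,\E\big[m_\alpha|G_\alpha(X)|+m'_\alpha q_\alpha(X)\big],
\end{align*}
where
\[
m_\alpha=w(x_\alpha)^2+\delta(1+|x_\alpha|),\qquad m'_\alpha=w(x_\alpha)^3+1+x_\alpha^2 .
\]
Here we used $\E w(x)\leq\E w(x)^2\leq C\delta$. The variables $w(x_\alpha)^2$ have mean at most $C\delta$, have variance at most $K$, and are bounded by $D^4$. So (\ref{norm2}) gives $\E\|m\|\lesssim n\delta+\sqrt n+D^4\leq3D\sqrt n$. By (\ref{rows}) and (\ref{norm}), $\E\ell(m')\lesssim n+D^6\leq2n$. Now (\ref{weighted}) follows from (\ref{pos}).

\medskip
\noindent{\bf Step 2.} Let $\Omega$ be a deterministic antisymmetric $n\times n$ matrix with entries bounded by $C/n$. We show that, for any almost convex $\Phi$,
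\begin{equation}\label{rot}
|\E\Phi(Xe^\Omega)-\E\Phi(X)|\lesssim\delta .
\end{equation}
The function $\Phi_\tau(X)=\Phi(Xe^{\tau\Omega})$ is almost convex; denote its slope by $G_\tau$. For fixed $X$, the map $\tau\mapsto\Phi_\tau(X)$ is Lipschitz. By (\ref{ac2}), used for increments of both signs, its derivative equals $\langle G_\tau(X),X\Omega\rangle$ wherever it exists. It therefore suffices to bound $\E\langle G_\tau,X\Omega\rangle$ uniformly in $\tau$. Since $\|\Omega\|_{\HS}\leq C$,
\[
\E|\langle G_\tau,(X-\wt X)\Omega\rangle|\leq Cn^{-1/2}\,\E\|(X-\wt X)\Omega\|_{\HS}\leq C\delta .
\]
Put $W=\wt X\Omega$. Antisymmetry implies that $\langle\wt X,W\rangle=0$ and that $W_\alpha$ does not involve $x_\alpha$. With $\rho_\alpha$ the errors of $\Phi_\tau$, and using $\E\wt\xi=0$, we obtain
\begin{align*}
0=\sum_\alpha\E[W_\alpha\wt x_\alpha\Phi_\tau(X)]&=\sum_\alpha\E[W_\alpha\wt\xi\,\Phi_\tau(X^{\alpha\leftarrow\xi})]\\
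&=\E[x\wt x]\ \E\langle G_\tau,W\rangle+\sum_\alpha\E[W_\alpha\wt\xi\rho_\alpha].
\end{align*}
By Bernstein's inequality, $\max_\alpha|W_\alpha|\leq Cn^{-1/2}\log n$ outside an event of probability $n^{-10}$. That event contributes $O(n^{-2})$ to the last sum, by the Cauchy--Schwarz inequality and the bounds $|W_\alpha|,|\wt\xi|\leq CD^2$ and $|\rho_\alpha|\leq C|\xi-x_\alpha|/\sqrt n$. By (\ref{weighted}), the absolute value of the sum is thus $\lesssim D/\sqrt n=\delta$. Since $\E[x\wt x]\to1$, this proves (\ref{rot}).

\medskip
\noindent{\bf Step 3.} Let $\sigma$ be uniform on $\{-1,1\}^n$ and independent of $X$. We find a number $\theta$ of order $\sqrt\delta/\log n$ such that
\begin{equation}\label{signs}
\E\Lambda(X+\theta b\sigma^\top)-\E\Lambda(X)\leq C\delta .
\end{equation}
Let $(x'_\alpha)$ be an independent copy of $X$, and let $(\iota_\alpha)$ be Bernoulli variables of parameter $\delta$, independent of each other and of both matrices. Choose a constant $L$ such that $\E[(x'_\alpha-x_\alpha)^21_{\{|x_\alpha|,|x'_\alpha|\leq L\}}]\geq1$, and set
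\[
H_\alpha=\iota_\alpha(x'_\alpha-x_\alpha)1_{\{|x_\alpha|,|x'_\alpha|\leq L\}},\qquad N=H-\E[H|X].
\]
By symmetry between $x_\alpha$ and $x'_\alpha$, the matrix $X+H$ has the law of $X$. The matrices $N$ and $\delta^{-1}\E[H|X]$ have i.i.d.\ bounded centered entries, and $\E N_\alpha^2\leq C\delta$. Hence (\ref{norm}) and (\ref{norm2}) give
\begin{equation}\label{noise}
\E\|\E[H|X]\|\leq C\delta\sqrt n,\qquad\E\|N\|^2\leq Cn\delta .
\end{equation}
Also $\E[N_\alpha^2|X]=\delta v(x_\alpha)$, where $0\leq v\leq4L^2$ and $\bar v:=\E v(x)\geq1-\delta\geq\frac12$. Define
\[
\theta=\frac{\bar v\sqrt\delta}{\log n},\qquad Z_j=\frac1{\sqrt\delta\log n}\sum_ib_iN_{ij},\qquad\zeta_j=Z_j1_{\{|Z_j|\leq1/2\}}-\E\big[Z_j1_{\{|Z_j|\leq1/2\}}\big|X\big].
\]
Given $X$, the variable $Z_j$ has variance at most $C/\log^2n$ and is a sum of independent centered terms bounded by $Cn^{-1/4}$. Bernstein's inequality gives $P(|Z_j|>\frac12\,|X)\leq2e^{-c\log^2n}$ with $c>0$. Consequently, uniformly in $X$,
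\begin{equation}\label{drift}
\E[N_{ij}\zeta_j|X]=\theta b_i\,v(x_{ij})/\bar v+O(n^{-10}).
\end{equation}

We now couple $\sigma$ with $H$. Given $(X,H)$, draw independent signs $\sigma_j$ with means $\zeta_j\in[-1,1]$. Given $X$ alone, the pairs formed by $\sigma_j$ and the $j$th column of $N$ are independent, and $\E[\sigma_j|X]=0$. So $\sigma$ is uniform and independent of $X$, as required. Moreover, the matrix $\bar N=\E[N|X,\sigma]$ has entries $\sigma_j\E[N_{ij}\zeta_j|X]$. By (\ref{drift}), it differs from $\theta b\sigma^\top$ by
\[
\theta\diag(b)\,\big(v(x_{ij})/\bar v-1\big)_{i,j}\,\diag(\sigma)
\]
plus a matrix of norm $O(n^{-9})$. Since $b$ is flat, (\ref{norm}) gives $\E\|\bar N-\theta b\sigma^\top\|\leq C$.

Apply (\ref{ac2}) at the point $X_1=X+\E[H|X]+\bar N$ with the increment $N-\bar N$. The linear term has mean zero, because $X_1$ is a function of $(X,\sigma)$. With (\ref{noise}) and (\ref{ac1}) we get
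\[
\E\Lambda(X)=\E\Lambda(X+H)\geq\E\Lambda(X_1)-\frac Cn\E\|N-\bar N\|^2\geq\E\Lambda(X+\theta b\sigma^\top)-C\delta-\frac C{\sqrt n}.
\]
This is (\ref{signs}).

\medskip
\noindent{\bf Step 4.} For a sign vector $\sigma$, consider the almost convex function
\[
\Psi_\sigma(X)=\max\big\{\Lambda(X+\theta b\sigma^\top),\,\Lambda(X-\theta b\sigma^\top)\big\}.
\]
Since $\|b\sigma^\top\|\leq C\sqrt n$, (\ref{ac2}) shows that, for a suitable constant $C$, both quantities
\[
R_\pm=\Lambda(X\pm\theta b\sigma^\top)-\Lambda(X)\mp\theta\langle G,b\sigma^\top\rangle+C\theta^2
\]
are nonnegative. It follows that
\begin{equation}\label{sand}
\theta|\langle G,b\sigma^\top\rangle|-C\theta^2\leq\Psi_\sigma(X)-\Lambda(X)\leq R_++R_-+\theta|\langle G,b\sigma^\top\rangle| .
\end{equation}
For uniform $\sigma$ we have $\E R_\pm\leq C\delta$ by (\ref{signs}), and $\E|\langle G,b\sigma^\top\rangle|\leq\E|G^\top b|\leq C/\sqrt n$. Thus $\E[\Psi_\sigma(X)-\Lambda(X)]\leq C\delta$.

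Now fix $\sigma$ whose average $\bar\sigma$ satisfies $|\bar\sigma|\leq\frac12$, and put
\[
e=\frac\one{\sqrt n},\qquad f=\frac{\sigma-\bar\sigma\one}{\sqrt{n(1-\bar\sigma^2)}},\qquad\Omega=\arccos(\bar\sigma)\,(fe^\top-ef^\top).
\]
The entries of $\Omega$ are $O(1/n)$, and $e^\Omega\one=\sigma$. The invariance of $\Lambda$ gives $\Psi_\one(Xe^\Omega)=\Psi_\sigma(X)$. By (\ref{rot}), $|\E\Psi_\one(X)-\E\Psi_\sigma(X)|\lesssim\delta$. The remaining sign vectors have exponentially small probability, and $|\Psi_\one-\Psi_\sigma|\leq C$ always. Averaging over $\sigma$ yields $\E[\Psi_\one(X)-\Lambda(X)]\lesssim\delta$. The left inequality in (\ref{sand}), with $\sigma=\one$, then gives $\E|\langle G,b\one^\top\rangle|\lesssim\delta/\theta\lesssim\sqrt\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

\noindent{\bf Step 1. Reduction to compact support.} Since $\E x^4<\infty$, there is a sequence $R_n=o(\sqrt n)$ with $R_n\geq n^{1/4}$ and $n^2P(|x|>R_n)\to0$. The entries of $\widehat X=(x_\alpha1_{\{|x_\alpha|\leq R_n\}})$ have mean $O(R_n^{-3})$, so $\E\|\widehat X\|\leq C\sqrt n$ by (\ref{norm}). The operator norm is convex and $1$-Lipschitz for $\|\cdot\|_{\HS}$, so (\ref{conc}) applies to $\|\widehat X\|$ with $v=4R_n^2$. Hence, for a constant $C_0$,
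\begin{equation}\label{cut}
P(\|S\|>C_0)\leq Kn^2P(|x|>R_n)+e^{-n/(8R_n^2)}\longrightarrow0 .
\end{equation}
If $x$ has all moments, the choice $R_n=n^{1/4}$ makes this $O(1/n)$. We may therefore multiply the functions $\varphi_l$ and $\chi_l$ by a smooth cutoff equal to $1$ on $[0,C_0]$, and assume that they have compact support.

\medskip
\noindent{\bf Step 2. Verification of (\ref{hypU}).} Let $1\leq B\leq\sqrt n$ and $g\in\mathcal C$. Put
\[
U_0=g\big(\mathbb F(\cdot)+\E[\mathbb F(X)-\mathbb F(\wt X)]\big),\qquad U(X)=U_0(\wt X).
\]
By Lemma \ref{ltrunc}, $\E|g(\mathbb F(X))-U(X)|\leq C\eps_B$. Note that we truncate the entries only in $\mathbb F$, and not in $\mathbb L$.

By (\ref{F1}) and (\ref{F2}), we have $\|\nabla U_0\|\leq C/\sqrt n$ and $|\partial_\alpha^kU_0|\leq Cn^{-k/2}$ for $k\leq3$. Let $\mathcal G$ be the event on which (\ref{F3}) holds for all components of $\mathbb F$, with vectors $\beta^{(1)},\dots,\beta^{(d)}$. Put $\bar\beta=\sum_lg_l\beta^{(l)}$, where $g_l$ is the value of $\partial_lg$ at the argument of $g$ in $U_0(\wt X)$. On $\mathcal G$, the chain rule gives
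\begin{equation}\label{U}
|\partial_{ij}U_0(\wt X)|\leq\frac{CB^2\log n}n,\qquad\Big|\partial_{ij}^2U_0(\wt X)-\frac{\bar\beta_i}n\Big|\leq\frac{CB^2\log n}{n^{3/2}} .
\end{equation}
Changing $x_\alpha$ moves $\wt x_\alpha$ by at most $4B$. By Taylor's formula, the first condition in (\ref{hypU}) holds with $\omega=CB^3\log n$.

Let $c_B=\E[x\wt x]$ and $\kappa_B=\E[x\wt x^2]$; both are bounded uniformly in $B$. We expand $U(X^{\alpha\leftarrow\xi})$ to second order in $\wt\xi-\wt x_\alpha$, multiply by $\xi$ and integrate. This gives
\[
M_\alpha=c_B\,\partial_\alpha U_0(\wt X)+\Big(\frac{\kappa_B}2-c_B\wt x_\alpha\Big)\partial_\alpha^2U_0(\wt X)+O(B^3n^{-3/2}).
\]
By (\ref{U}), on $\mathcal G$,
\[
M=c_B\nabla U_0(\wt X)-\frac{c_B}n\diag(\bar\beta)\wt X+M'+\frac{\kappa_B}{2n}\bar\beta\one^\top,\qquad|M'_\alpha|\leq\frac{CB^3\log n}{n^{3/2}} .
\]
Let $M_0$ be the sum of the first three terms. Since $\E\|\wt X\|\leq C\sqrt n$ and $\|M'\|\leq\|M'\|_{\HS}$, we have $\E[\|M_0\|1_{\mathcal G}]\leq CB^3n^{-1/2}\log n$. The last term has the form required in (\ref{hypU}), with $b^{(l)}=\beta^{(l)}/(C\sqrt n)$ and $\kappa=C|\kappa_B|$.

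\medskip
\noindent{\bf Step 3. Conclusion.} Suppose $\E|x|^r<\infty$ with $r\geq4$. Then
\[
m_n\leq Cn^{2/r},\qquad|\kappa_B-\E x^3|\leq C\|x-\wt x\|_{L^2}\leq CB^{1-r/2}.
\]
The components of $\mathbb L$ are almost convex by Lemma \ref{lmax}. In the centered case $\Theta=0$. In the uncentered case $S(XO)=S(X)$, so Lemma \ref{lkey} applies. Theorem \ref{t1} now gives
\begin{equation}\label{master}
\Delta_n(a)\leq C\eps_B+C(\log n)^C\Big[B^3\Big(\frac an+\frac{a^2}{n^{2-2/r}}\Big)+|\kappa_B|\,a\,n^{-\frac34+\frac1{4(r-1)}}\Big],
\end{equation}
where the term with $\kappa_B$ is absent in the centered case.

For point 1, take $B=n^{1/20}$. Then $\eps_B\to0$, and the first term in the bracket is $O(n^{-1/60})$. For $r=4$ the second term equals $|\kappa_B|a_nn^{-2/3}$. It is bounded by a negative power of $n$ under (d), and also under (b), since then $|\kappa_B|\leq C/B$. Under (c) it is again bounded by a negative power of $n$, because $\frac34-\frac1{4(r-1)}>\frac23$.

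For point 2, assume $\eps<1$, and take $B=n^{\eps/10}$ and $r$ large. Then $\eps_B=O(1/n)$, and $|\kappa_B|=O(1/n)$ under (b). Since $a\leq n$, both bounds follow from (\ref{master}). \qed

\subsection{Optimality of the rate}\label{sopt}

The statistic $p^{-1}\Tr S$ is of maximum type, so independence can fail when $a$ is of order $n$. The rate is also attained by the largest eigenvalue.

Let $x$ be Gaussian, $p=n$ and $T=Q=I$. Then $Z_n=\Tr S-n$ has variance $2$ and converges in law to $Z\sim N(0,2)$. By \cite{Jo}, $Y_n=n^{2/3}(\lambda_1-4)$ converges in law to $Y=2^{4/3}TW_1$, where $TW_1$ has the real Tracy--Widom law. The ratio $R=n\lambda_1/\Tr S$ depends only on $X/\|X\|_{\HS}$, so it is independent of $Z_n$. It tends to $4$ in probability, and $\E R^2\leq\E\lambda_1^2\leq C$. We have
\[
Y_n=Y_n'+n^{-1/3}RZ_n,\qquad Y'_n=n^{2/3}(R-4).
\]
For $g,h\in\mathcal C$, Taylor's formula and independence give
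\[
n^{1/3}\Cov(g(Z_n),h(Y_n))=\Cov(g(Z_n),Z_n)\,\E[Rh'(Y'_n)]+O(n^{-1/3})\longrightarrow8\,\E g'(Z)\,\E h'(Y).
\]
The limit is positive when $g',h'>0$. Hence $\liminf_n n^{1/3}\Delta_n(n^{2/3})>0$.

\section{Applications}\label{s5}

We first return to the extreme eigenvalues. We then list other statistics covered by Theorem \ref{t2}, and end with the combination of tests.

\subsection{Eigenvalues at the edges of the spectrum}

Fix $k\geq1$. Call a fixed interval $[s,s']$, with $0<s<s'$, a \emph{gap} if, with probability tending to one, it contains no eigenvalue of $S$ and has at least $k$ eigenvalues on each side.

\begin{prop}\label{p1}
Let $\boldsymbol\lambda$ list some of the following: the $k$ largest eigenvalues of $S$, the $k$ smallest, and the $k$ nearest on either side of finitely many gaps. Assume the hypotheses of point 1 of Theorem \ref{t2}. If $\mathbb F-c_n$ and $a_n(\boldsymbol\lambda-b_n)$ each converge in law, then they converge jointly and their limits are independent.
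\end{prop}
\begin{proof}
By Ky Fan's formula, the $k$ largest eigenvalues of $\chi(S)$ are fixed linear combinations of statistics of maximum type. For the two ends of the spectrum, take $\chi(y)=\pm y$. Below a gap, take a smooth $\chi$ equal to $y$ for $y\leq s$ and to $0$ for $y\geq s'$. Above it, take $\chi$ equal to $0$ for $y\leq s$ and to $C_0-y$ for $y\geq s'$, with $C_0$ as in (\ref{cut}). With probability tending to one, $\boldsymbol\lambda$ is a fixed affine function of the resulting vector $\mathbb L$. We conclude as in Corollary \ref{c1}.
\end{proof}

For example, let $T=Q=I$, $p/n\to c\in(0,\infty)$, $\varphi\in C_c^\infty(\R)$, and $\E|x|^r<\infty$ for some $r>4$. Put
\[
\mu_n=\big(1+\sqrt{p/n}\big)^2,\qquad s_n=n^{-2/3}\big(1+\sqrt{p/n}\big)\big(1+\sqrt{n/p}\big)^{1/3}.
\]
It is known that $(\lambda_1-\mu_n)/s_n$ converges in law to $TW_1$ \cite{DY}, and that $\Tr\varphi(S)-\E\Tr\varphi(S)$ converges to a Gaussian law $N(0,v_\varphi)$ \cite{LP}. Therefore
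\[
\Big(\Tr\varphi(S)-\E\Tr\varphi(S),\ \frac{\lambda_1-\mu_n}{s_n}\Big)\xrightarrow{(d)}N(0,v_\varphi)\otimes P_{TW_1}.
\]
In the same way, Proposition \ref{p1} combines the central limit theorems of \cite{BS,NY} with the edge limits for general $\Sigma$ in \cite{LS,KY,FJ}, and with the critical spiked limits of \cite{BV}, whenever the hypotheses of the two marginal theorems hold.

\subsection{Other statistics of maximum type}

A finite supremum of functions $M\mapsto\Tr(PM)+c_P$ with $\|P\|_*\leq1$ is convex and $1$-Lipschitz in the operator norm. Theorem \ref{t2} therefore applies, jointly, to
\[
\|S-\Sigma\|,\qquad\max_{i<j}|S_{ij}-\Sigma_{ij}|,\qquad\sup_{u\in\mathcal U}u^\top Su,\qquad u^\top\chi(S)v .
\]
Here $\mathcal U$ is any nonempty deterministic set of unit vectors, for instance the sparse ones, and in the last example $u,v$ are deterministic unit vectors. If the spectrum stays above a positive constant with probability tending to one, point 1 also applies with $\varphi=\log$ and $\chi(y)=1/y$. This covers $\log\det S$ and the largest entry of the sample precision matrix. Independence between a largest entry and a quadratic statistic has been proved in particular models by other methods; see for instance \cite{FJLX}.

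\subsection{Combining two tests}

Consider a one-sided test based on a linear spectral statistic, such as the likelihood ratio test, and Roy's test based on $\lambda_1$. Suppose that Proposition \ref{p1} applies under the null hypothesis, with continuous limit laws. The asymptotic $p$-values $\pi_1,\pi_2$ then converge jointly to independent uniform variables. Hence Fisher's statistic $-2\log(\pi_1\pi_2)$ converges in law to $\chi^2_4$. Likewise, the rule that rejects when $\min(\pi_1,\pi_2)\leq1-\sqrt{1-\alpha}$ has asymptotic level exactly $\alpha$. No spike is required under the null hypothesis.

\section{Appendix: concentration and norm inequalities}\label{s6}

Let $f$ be a square integrable function of independent variables $y_1,\dots,y_N$. If, for each $k$, the function $f_k$ does not depend on $y_k$, the Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
\begin{equation}\label{es}
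\Var f\leq\sum_k\E(f-f_k)^2 .
\end{equation}
If $\sum_k(f-\inf_{y_k}f)^2\leq v$ almost surely, with each infimum taken over the range of $y_k$, then \cite[Theorem 6.7]{BLM}
\begin{equation}\label{conc}
P(f>\E f+t)\leq e^{-t^2/(2v)},\qquad t>0 .
\end{equation}
Bernstein's inequality \cite[Section 2.8]{BLM} concerns a sum of independent centered terms bounded by $R$, with total variance $v$. It states that the sum exceeds $t$ in absolute value with probability at most $2\exp(-t^2/(2v+2Rt/3))$.

Let $p\leq Kn$ and $n\geq3$. If a $p\times n$ matrix $m$ has i.i.d.\ entries in $[0,R]$, then
\begin{equation}\label{rows}
\E\,\ell(m)\leq C(n\,\E m_{11}+R\log n).
\end{equation}
Indeed, each row or column sum $y$ satisfies $\E e^{y/R}\leq\exp(2Kn\E m_{11}/R)$, and one applies Jensen's inequality to the maximum.

Let $Y$ be a $p\times n$ matrix with i.i.d.\ centered entries. Seginer's theorem \cite{Se} states that
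\[
\E\|Y\|^2\leq C\,\E\Big[\max_i\sum_jY_{ij}^2+\max_j\sum_iY_{ij}^2\Big]
\]
with a universal constant. The expectation of each maximum is at most the common mean of the sums plus the square root of the total of their variances. Hence
\begin{equation}\label{norm}
\E\|Y\|^2\leq Cn\|Y_{11}\|_{L^4}^2 .
\end{equation}
If $|Y_{11}|\leq R$, we may use (\ref{rows}) instead, which gives
\begin{equation}\label{norm2}
\E\|Y\|^2\leq C(n\,\E Y_{11}^2+R^2\log n).
\end{equation}

\end{document}
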